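\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\CI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{v_{m,\lambda}}
\newcommand{\Km}{K_{m,\lambda}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Logarithmic-Sobolev inequalities for Beta densities]
{Beta densities, opinion formation and a calculus proof of a weighted
logarithmic-Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weighted logarithmic-Sobolev inequality for
Beta densities found by Furioli, Pulvirenti, Terraneo and Toscani, with the
same constant and in the same range of parameters. The inequality follows
from one substitution in an integral, along a map given by an explicit
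primitive. Neither the Bakry--\'Emery theorem nor mass transport is used.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In the kinetic description of opinion formation proposed in \cite{Tos06},
the density $v(t,y)$ of agents holding the opinion $y\in\CI=(-1,1)$ obeys the
Fokker--Planck equation
\begin{equation}\label{FP}
\partial_t v=\frac\lambda2\,\partial_y^2\bigl((1-y^2)v\bigr)
+\partial_y\bigl((y-m)v\bigr).
\end{equation}
Here $m\in\CI$ is the mean opinion, and $\lambda>0$ weighs self-thinking
against compromise. The equilibrium of unit mass is the Beta density
\begin{equation}\label{beta}
\vs(y)=C_{m,\lambda}\,(1-y)^{\frac{1-m}\lambda-1}(1+y)^{\frac{1+m}\lambda-1}.
\end{equation}

The speed at which this equilibrium is approached can be read from two
functionals. For a probability density $\varphi=h\,\vs$ on $\CI$, the
relative entropy and the weighted Fisher information are
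\begin{equation}\label{HI}
\begin{aligned}
H(\varphi,\vs)&=\int_\CI h\log h\;\vs\,dy,\\
\tilde I(\varphi,\vs)&=\frac\lambda2\int_{\{h>0\}}(1-y^2)\,
\frac{(h')^2}{h}\,\vs\,dy .
\end{aligned}
\end{equation}
As usual, $\tilde I=+\infty$ if $h$ has no locally absolutely continuous
representative.

Epstein and Mazzeo \cite{EM10} obtained exponential convergence to $\vs$
from their analysis of the adjoint Wright--Fisher equation, and an explicit
rate in a weighted $L^2$-norm was given in \cite{FPTT17}. Furioli,
Pulvirenti, Terraneo and Toscani \cite{FPTT19} then reached all initial data
of finite entropy, for $\lambda<2$ and $|m|\le1-\lambda/2$, by proving
\begin{equation}\label{goal}
H(\varphi,\vs)\le \Km\,\tilde I(\varphi,\vs)
\end{equation}
with an explicit constant. They set $y=\sin z$, which makes the equilibrium
uniformly log-concave, and appeal to the theorem of Bakry and \'Emery
\cite{BE85}. That theorem, proved by means of a diffusion semigroup, carries
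the main part of the argument. The shortest known substitute for it, to our
knowledge, is the transport proof of Cordero-Erausquin \cite{CE02}, which
rests on the monotone solution of a Monge--Amp\`ere equation.

The aim of this note is to prove \eqref{goal} by calculus alone. We keep the
variable $z$ of \cite{FPTT19}, write down a function $\xi$ as a primitive,
and substitute $z+\xi(z)$ in the integral of the equilibrium. The choice of
$\xi$ is adapted from Brendle's proof of the logarithmic-Sobolev inequality
on submanifolds \cite{Bre22}, which belongs to the
Alexandrov--Bakelman--Pucci (ABP) method (cf.\ \cite{Cab08}, and \cite{WXZ24}
for the Euclidean inequality). Our observation is that on an interval this
choice handles any uniformly log-concave weight, and needs none of the
apparatus of that method.

The note is arranged as follows. Section \ref{sol} lists the facts about
\eqref{FP} that turn \eqref{goal} into a decay estimate; they play no part in
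the proof of \eqref{goal}. Section \ref{LS} contains the inequality, the
decay estimate and their proofs. The uniform density is considered in
Section \ref{unif}, and Section \ref{concl} concludes.

\section{Solutions and their properties}\label{sol}

From now on we assume
\begin{equation}\label{cond}
0<\lambda<2,\qquad |m|\le 1-\frac\lambda2 ,
\end{equation}
which is the range of \cite[Theorem 3]{FPTT19}. If $v=h\,\vs$, equation
\eqref{FP} becomes
\begin{equation}\label{jac}
\vs\,\partial_t h=\frac\lambda2\,\partial_y\bigl((1-y^2)\,\vs\,\partial_y h\bigr).
\end{equation}
Up to a rescaling of time, this is the Jacobi heat equation with parameters
$\frac{1\mp m}\lambda-1\ge-\frac12$. The solution of \eqref{FP} with no-flux
boundary conditions, starting from a probability density $v_0$, is
\begin{equation}\label{kernel}
v(t,y)=\vs(y)\int_\CI p_t(x,y)\,v_0(x)\,dx ,
\end{equation}
where $p_t$ is the heat kernel of \eqref{jac}. This kernel is symmetric in
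$(x,y)$, is smooth and strictly positive on $(0,\infty)\times[-1,1]^2$,
solves \eqref{jac} in $(t,y)$, and satisfies
\begin{equation}\label{markov}
\int_\CI p_t(x,y)\,\vs(x)\,dx=1 .
\end{equation}
We refer to \cite{EM10} for the construction and the regularity, and to
\cite{NS13} for positivity up to the boundary.

\section{The weighted inequality and convergence to equilibrium}\label{LS}

The following statement is Theorem 3 of \cite{FPTT19}.

\begin{thm}\label{main}
Let $\lambda$ and $m$ satisfy \eqref{cond}. Then every probability density
$\varphi$ on $\CI$ satisfies
$H(\varphi,\vs)\le\Km\,\tilde I(\varphi,\vs)$, where
\begin{equation}\label{K}
\Km=\left(1-\frac\lambda2+\sqrt{\Bigl(1-\frac\lambda2\Bigr)^2-m^2}\,\right)^{-1}.
\end{equation}
\end{thm}

Before proving it, we recall how the standard entropy argument yields the
decay estimate \cite[Theorem 4]{FPTT19}.

\begin{thm}\label{decay}
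Assume \eqref{cond}, and let $v_0$ be a probability density with
$H(v_0,\vs)<\infty$. Then, for $t>0$, the solution \eqref{kernel} satisfies
\[
\frac12\,\|v(t)-\vs\|_{L^1}^2\le H(v(t),\vs)\le e^{-t/\Km}\,H(v_0,\vs).
\]
\end{thm}

\begin{proof}
The first bound is the Csisz\'ar--Kullback--Pinsker inequality \cite{Csi67}.
For $t>0$ the ratio $h=v(t)/\vs$ is smooth and positive on $[-1,1]$, while
$(1-y^2)\vs$ vanishes at $\pm1$. Multiplying \eqref{jac} by $1+\log h$ and
integrating by parts, we get from Theorem \ref{main}
\[
\frac{d}{dt}H(v(t),\vs)=-\tilde I(v(t),\vs)\le-\frac1{\Km}\,H(v(t),\vs).
\]
Hence $H(v(t),\vs)\le e^{-(t-s)/\Km}H(v(s),\vs)$ for $0<s<t$. By
\eqref{kernel}, \eqref{markov}, the symmetry of $p_s$ and Jensen's
inequality, $H(v(s),\vs)\le H(v_0,\vs)$. It remains to let $s\to0$.
\end{proof}

We now turn to the inequality itself.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The equilibrium.}
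By \eqref{cond}, the numbers $A=\frac{1-m}\lambda-\frac12$ and
$B=\frac{1+m}\lambda-\frac12$ are nonnegative and not both zero. In the
variable $z=\arcsin y$ the equilibrium is the bounded probability density
\[
g(z)=\vs(\sin z)\cos z=C_{m,\lambda}(1-\sin z)^A(1+\sin z)^B,
\qquad |z|<\frac\pi2,
\]
which we extend by zero to $\R$. For $|z|<\pi/2$ put $W=-\log g$. The
Cauchy--Schwarz inequality gives
\[
W''(z)=\frac A{1-\sin z}+\frac B{1+\sin z}
\ \ge\ \frac{(\sqrt A+\sqrt B)^2}2=:\kappa>0,
\]
and $\lambda\kappa=1/\Km$, because $\lambda A=1-\frac\lambda2-m$ and
$\lambda B=1-\frac\lambda2+m$. By Taylor's formula,
\begin{equation}\label{taylor}
g(z+s)\le g(z)\,e^{-W'(z)s-\kappa s^2/2},\qquad |z|<\frac\pi2,\quad s\in\R ,
\end{equation}
the left-hand side being zero when $|z+s|\ge\pi/2$.

\smallskip
\emph{The substitution.}
Let $J=[a,b]\subset(-\frac\pi2,\frac\pi2)$ with $a<b$, let $u$ be absolutely
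continuous on $J$ with $u'\in L^2(J)$, and set $f=e^ug$. Define
\begin{equation}\label{xi}
\xi(z)=\frac1{f(z)}\int_a^z\Bigl(u-\frac{(u')^2}{2\kappa}-\delta\Bigr)f\,ds ,
\end{equation}
where the constant $\delta$ is chosen so that $\xi(b)=0$. Differentiating
$f\xi$ and using $f'=(u'-W')f$, we find almost everywhere
\[
\xi'-W'\xi-\frac\kappa2\,\xi^2
=u-\delta-\frac{(u'+\kappa\xi)^2}{2\kappa}\le u-\delta .
\]
Together with $1+\xi'\le e^{\xi'}$ and \eqref{taylor}, this gives
\[
g(z+\xi)\,(1+\xi')\le g\,e^{\xi'-W'\xi-\kappa\xi^2/2}\le e^{-\delta}f .
\]
The map $z\mapsto z+\xi(z)$ is absolutely continuous and fixes $a$ and $b$.
Therefore\footnote{The rule
$\int_a^b g(T)T'\,dz=\int_{T(a)}^{T(b)}g\,dz$ does not require $T$ to be
monotone. For continuous $g$ it is the chain rule for a primitive of $g$.
When $AB=0$ our $g$ has a jump; apply the rule to
$g(z)\min\{1,n(\frac\pi2-|z|)_+\}$ and use dominated convergence.}
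\[
\int_J g\,dz=\int_J g(z+\xi)\,(1+\xi')\,dz\le e^{-\delta}\int_J f\,dz .
\]
Since $\delta\int_Jf=\int_J\bigl(u-(u')^2/(2\kappa)\bigr)f$, taking
logarithms we obtain
\begin{equation}\label{local}
\int_J uf\,dz\le\frac1{2\kappa}\int_J(u')^2f\,dz
+\Bigl(\int_Jf\,dz\Bigr)\log\frac{\int_Jf\,dz}{\int_Jg\,dz}.
\end{equation}

\smallskip
\emph{Conclusion.}
Let $\varphi=h\,\vs$ with $\tilde I(\varphi,\vs)<\infty$, and put
$r(z)=h(\sin z)$. For $0<\eps<1$ take $u=\log(r+\eps)$ and
$J=[-\frac\pi2+\eps,\frac\pi2-\eps]$. As $r'=0$ almost everywhere on
$\{r=0\}$,
\[
\int_J(u')^2f\,dz=\int_J\frac{(r')^2}{r+\eps}\,g\,dz
\le\int_{\{r>0\}}\frac{(r')^2}{r}\,g\,dz=\frac2\lambda\,\tilde I(\varphi,\vs).
\]
In particular $u'\in L^2(J)$, so \eqref{local} applies. When $\eps\to0$,
both $\int_Jf$ and $\int_Jg$ tend to $1$, and the last term of \eqref{local}
tends to $0$. Since $x\log x\ge-1/e$, Fatou's lemma gives
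\[
H(\varphi,\vs)\le\liminf_{\eps\to0}\int_J(r+\eps)\log(r+\eps)\,g\,dz
\le\frac1{\lambda\kappa}\,\tilde I(\varphi,\vs)=\Km\,\tilde I(\varphi,\vs).
\qedhere
\]
\end{proof}

\begin{rem}
It is useful to compare the proof with its predecessors. The variable $z$,
the value of $\kappa$ and the use of compact subintervals come from
\cite{FPTT19}. There the infimum of $W''$ is computed from its critical
points, and \eqref{local} is supplied by the Bakry--\'Emery theorem.

The bound \eqref{taylor}, the inequality $1+x\le e^x$ and the completion of a
square also occur in the transport proof \cite{CE02}. The saving lies in the
map. In that proof one solves the nonlinear equation $g(T)T'=f$ for
normalized densities, which here means inverting an incomplete Beta function.
One then needs the regularity of $T$ and an integration by parts against $f$.
The map $z+\xi(z)$ is given by the formula \eqref{xi}. It need not be
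monotone, carry $f$ to $g$, or even stay in the interval.

Finally, \eqref{xi} is the weighted one-dimensional form of the equation
$\operatorname{div}(f\nabla w)=f\log f-|\nabla f|^2/f$, which is solved in
\cite{Bre22} with an additional mean curvature term. The ABP argument goes on
to introduce a contact set, prove that a gradient map is onto, and apply the
area formula. On an interval, the condition $\xi(a)=\xi(b)=0$ replaces these
three steps.
\end{rem}

\section{The uniform case}\label{unif}

For $m=0$ and $\lambda=1$ one has $v_{0,1}=\frac12$ and
$g(z)=\frac12\cos z$. The first step of the proof reduces to
$(-\log\cos z)''\ge1$, and $K_{0,1}=1$. Let $w\in L^2(\CI)$ be nonzero and
locally absolutely continuous. With $\varphi=w^2/\|w\|_2^2$, Theorem
\ref{main} becomes
\[
\int_\CI w^2\log\frac{2w^2}{\|w\|_2^2}\,dy\le2\int_\CI(1-y^2)\,(w')^2\,dy ,
\]
the inequality singled out in \cite[Section 4]{FPTT19}. The constant
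\eqref{K} is not claimed to be optimal. Indeed, for $m=0$ the best constant
is $\frac12$, by the theorem of Mueller and Weissler \cite{MW82} for
ultraspherical measures, whereas $K_{0,\lambda}=1/(2-\lambda)$.

\section{Conclusions}\label{concl}

We have recovered the weighted logarithmic-Sobolev inequality of
\cite{FPTT19}, and with it the explicit rate of convergence for \eqref{FP},
in the whole range \eqref{cond}, including the borderline
$1-\lambda/2=|m|>0$. The proof of the inequality uses the Beta density only
through the bound \eqref{taylor}, and the rest of it is the substitution
defined by \eqref{xi}. When $|m|>1-\lambda/2$, one of the exponents $A$, $B$
is negative, $W$ is no longer convex, and the argument does not apply.

\end{document}
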